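# Critical Relaxation in Finite Systems Beyond One Loop: The Zero-Mode Dynamics to Order $\epsilon^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the relaxation of the $n$-component model A in a periodic cube of dimension $d=4-\epsilon$, starting from a uniformly magnetized state near the bulk critical point. The effective stochastic equation for the homogeneous mode has been known with an error of order $\epsilon^{3/2}$, at which two-loop graphs and memory effects first appear. We reduce the error to order $\epsilon^{5/2}$. To this accuracy the memory can be transformed away. What remains is a Markovian Langevin equation with field-dependent longitudinal and transverse mobilities, together with explicit operators that correct the initial condition and the observable. This determines the relaxation spectrum, the time-dependent distribution of the magnetization and the universal long-time amplitude through order $\epsilon^2$, on both sides of $T_c$ in the finite-size critical region. The result reproduces the two-loop exponents $z$ and $\theta'$, the exact large-$n$ amplitude, and a coefficient obtained independently from perturbation theory above $T_c$.

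PACS numbers: 64.60.Ht, 05.70.Jk, 05.70.Ln, 75.40.Gb

## I. Introduction

A system quenched to its critical point remembers its preparation for macroscopic times. Janssen, Schaub and Schmittmann [1] traced this to the initial magnetization $m_i$ having a scaling dimension $x_i$ of its own, different from the dimension $x_\phi=\beta/\nu$ of the order parameter. For small $m_i$ the magnetization first grows as $t^{\theta'}$, where $\theta'=(x_i-x_\phi)/z$.

In a system of linear size $L$ the memory extends into the final exponential decay. Diehl and Ritschel [2,3] showed that the amplitude of this decay has the form

$$M_\infty\propto L^{-x_\phi}\,\sigma_\infty(x_0,y),\qquad x_0\propto m_iL^{x_i},\quad y\propto (T-T_c)L^{1/\nu},\tag{1.1}$$

and obtained the universal function $\sigma_\infty$ for $n=\infty$.

For finite $n$ the homogeneous mode must be treated nonperturbatively, which leads to an expansion in $\sqrt\epsilon$ [4]. Goldschmidt, Niel and Zinn-Justin, and Diehl applied this expansion to the dynamics at one-loop order [5]. Ritschel and Diehl [6] then included the initial condition, derived a stochastic equation for the homogeneous mode, and integrated it numerically at $T_c$. Their equation is accurate through order $\epsilon$. It omits a memory term of order $\epsilon^{3/2}$ and all two-loop graphs.

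As far as we know, the dynamics in this geometry has not been taken further. Koch, Dohm and Stauffer [7] worked at one-loop order in $d=3$. Koch and Dohm [8] noted, for $n=1$, a correction to the kinetic coefficient. It is the leading term of our Eq. (2.14), with the squared magnetization replaced by its mean. Diehl and Chamati [9] reached order $\epsilon^{3/2}$ for susceptibilities of films, where the zero mode is itself a field. The static distribution of the magnetization is known at two loops from the work of Sahu [10].

We go beyond Refs. [5,6] in two ways. First, we obtain the zero-mode dynamics in the next two orders, $\epsilon^{3/2}$ and $\epsilon^2$, and show that it can be put in Markovian form. Second, we find how the initial condition enters to the same accuracy. The main result is Eqs. (3.7)–(3.12).

The derivation is one in renormalized perturbation theory, and error terms refer to the formal expansion at fixed scaled variables. It uses the projection method of Feshbach and Zwanzig [11]. That eliminating fast variables modifies the initial condition of the slow ones is familiar from kinetic theory [12].

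Section II derives the reduced dynamics. Section III renormalizes it and gives its scaling form. Section IV treats the solution and compares it with two independent calculations, and Sec. V contains concluding remarks. The initial-value corrections and the lattice sums are worked out in two appendices.

## II. The model and the reduced dynamics of the homogeneous mode

### A. Definitions and power counting

Model A is the Langevin equation $\partial_t\phi=-\lambda_0\,\delta\mathcal H/\delta\phi+\zeta$, with white noise of strength $2\lambda_0$ and

$$\mathcal H=\int_V\left[\tfrac12(\nabla\phi)^2+\tfrac12\tau_0\phi^2+\tfrac14g_0(\phi^2)^2\right].\tag{2.1}$$

Here $V$ is a periodic cube of side $L$, and $\phi^\alpha=m_i\delta^{\alpha1}$ at $t=0$. We use dimensional regularization, so $\tau_0=0$ is the bulk critical point.

We set $L=\lambda_0=1$. Thus $\tau=\tau_0L^2$ and $g=g_0L^\epsilon$, and $t$ stands for $\lambda_0t/L^2$. Write $\phi=X+\psi$ with $\int\psi=0$, so that $X$ is $L^{d/2-1}$ times the magnetization density. Then

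$$\mathcal H=\tfrac12\tau X^2+\tfrac14gX^4+\int\left[\tfrac12(\nabla\psi)^2+\tfrac12\psi\cdot\mu\psi+gX\cdot\psi\,\psi^2+\tfrac14g(\psi^2)^2\right].\tag{2.2}$$

The matrix $\mu=\tau+g(X^2+2XX^T)$ has the eigenvalue $\mu_L=\tau+3gX^2$ along $X$ and $\mu_T=\tau+gX^2$ perpendicular to it. The subscripts $L$ and $T$ have this meaning throughout. We abbreviate

$$\partial=\partial/\partial X,\qquad \Delta=\partial^2,\qquad \mathcal D=X\cdot\partial,\qquad \mathcal L_0=\Delta-\mu_T\mathcal D .$$

The expansion parameter is $\delta=g^{1/2}\sim\sqrt\epsilon$. In the finite-size critical region,

$$X\sim\delta^{-1/2},\qquad \partial\sim\delta^{1/2},\qquad \tau,\ \mu,\ \mathcal L_0,\ 1/t\sim\delta .\tag{2.3}$$

The cubic and quartic $\psi$ vertices are of order $\delta^{3/2}$ and $\delta^2$. We keep all corrections of relative order $\delta^4$.

With a prime meaning that no momentum vanishes, the required sums are

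$$I_j={\sum_k}'k^{-2j},\qquad S[w]={\sum_{k+q+p=0}}'\int_{t_i>0}d^3t\;w(t_1,t_2,t_3)\,e^{-t_1k^2-t_2q^2-t_3p^2}.\tag{2.4}$$

We write $S_0=S[1]$ and $S_1=S[t_1]$. The sums $S_{\min}$, $S_{\rm mid}$ and $S_{\max}$ are weighted with the smallest, middle and largest $t_i$. They add up to $3S_1$.

### B. Projection onto the homogeneous mode

Let $\langle\cdot\rangle$ be the equilibrium average and $\langle\cdot|X\rangle$ the same average at fixed $X$. Let $e^{-W(X)}$ be the equilibrium distribution of $X$. The fluctuating force

$$F=\partial\mathcal H-\partial W$$

has zero conditional mean.

The backward generator $\mathcal L$ of the dynamics is self-adjoint, with

$$-\langle\Psi\mathcal L\Psi\rangle=\langle(\partial\Psi)^2\rangle+\Big\langle\int(\delta\Psi/\delta\psi)^2\Big\rangle .$$

Split a translation-invariant eigenfunction, $-\mathcal L\Psi=E\Psi$, as $\Psi=f(X)+\chi(X,\psi)$ with $\langle\chi|X\rangle=0$. Differentiating this constraint gives $\langle\partial\chi|X\rangle=\langle F\chi|X\rangle$. The eigenvalue problem therefore becomes

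$$\chi=-(\mathcal A-E)^{-1}F\cdot\partial f,\tag{2.5}$$

$$\langle\partial h\cdot\partial f\rangle-\big\langle(F\cdot\partial h)(\mathcal A-E)^{-1}(F\cdot\partial f)\big\rangle=E\langle hf\rangle\quad\text{for all }h(X).\tag{2.6}$$

Here $\mathcal A=\mathcal A_\psi+\mathcal A_X$ acts on functions with zero conditional mean. The operator $-\mathcal A_\psi$ generates the dynamics of $\psi$ at frozen $X$. With $Q$ denoting subtraction of the conditional mean,

$$\mathcal A_X=Q[-\Delta+(\partial W+F)\cdot\partial],\qquad \langle\chi\mathcal A_X\chi\rangle=\langle(\partial\chi)^2\rangle.\tag{2.7}$$

For the initial state $X=X_i$, $\psi=0$, the mean of any function $O(X)$ is

$$\overline O(t)=\sum_je^{-E_jt}\,\Psi_j(X_i,0)\,\langle f_jO\rangle,\qquad\langle\Psi_j^2\rangle=1.\tag{2.8}$$

These relations are exact.

On translation-invariant functions, the smallest eigenvalue of the free $\mathcal A_\psi$ is $8\pi^2$. For the slow modes $\mathcal A_X-E=O(\delta)$, so we may expand in this operator. The other modes contribute $O(e^{-8\pi^2t})$ to (2.8), which is negligible to all orders when $t\sim1/\delta$. We return to them in Sec. IV B.

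### C. The static potential

Let $\mathcal G=\sum'(k^2+\mu)^{-1}$. To two loops (cf. Ref. [10]),

$$W=\tfrac12\tau X^2+\tfrac14gX^4+\tfrac12{\sum}'\operatorname{tr}\ln(k^2+\mu)+\tfrac g4\left[(\operatorname{tr}\mathcal G)^2+2\operatorname{tr}\mathcal G^2\right]-g^2X^2\left[3S_{LLL}+(n-1)S_{LTT}\right],$$

where $S_{abc}$ is $S_0$ with masses $\mu_a,\mu_b,\mu_c$ on its three lines. The $X$-dependent three-loop terms are $O(\delta^5)$.

We expand the logarithm to fourth order in $\mu$. The two-loop terms become, up to a constant,

$$\begin{aligned}&\tfrac{n+2}2gI_1\left(I_3\operatorname{tr}\mu^2-I_2\operatorname{tr}\mu\right)+\tfrac g4I_2^2\left[(\operatorname{tr}\mu)^2+2\operatorname{tr}\mu^2\right]\\&\quad-(n+2)g^2X^2S_0+g^2X^2S_1\left[3(n+2)\tau+(5n+22)gX^2\right].\end{aligned}$$

The $I_1I_3$ term shifts $\tau$ by $(n+2)gI_1$ in the cubic term of the logarithm. Hence

$$W=\tfrac12\tilde\tau X^2+\tfrac14GX^4+\tfrac16I_3\operatorname{tr}\mu^3-\tfrac18I_4\operatorname{tr}\mu^4+O(\delta^5),\tag{2.9}$$

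where $\mu$ is now formed with $\tilde\tau$ and $G$, and

$$\begin{aligned}G&=g\left\{1-(n+8)gI_2+g^2\left[(n^2+6n+20)I_2^2+4(5n+22)S_1\right]\right\},\\B&=1-(n+2)gI_2+g^2\left[(n+2)^2I_2^2+6(n+2)S_1\right],\\\tilde\tau&=B\tau+(n+2)G(I_1+6GY),\qquad Y=I_1I_2-\tfrac13S_0.\end{aligned}\tag{2.10}$$

From now on $\mathcal L_0$ is also formed with $\tilde\tau$ and $G$.

### D. The memory term

Put $v=\mathcal A_\psi^{-1}F$ and $\gamma^{\alpha\beta}=\langle F^\alpha v^\beta|X\rangle$. Since $F\cdot\partial\sim\delta^2$, the second term of (2.6) is of relative order $\delta^3$. It is enough to expand it to first order in $\mathcal A_X-E$. For $h=f$ it equals

$$\langle\partial f\cdot\gamma\,\partial f\rangle-\big\langle[\partial(v\cdot\partial f)]^2\big\rangle+E\big\langle(v\cdot\partial f)^2\big\rangle.\tag{2.11}$$

The force has a part $F_2$ quadratic in $\psi$ and a part $F_3=gQ\int\psi\,\psi^2$. The former satisfies

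$$F_2\cdot\partial f=Q{\sum}'\psi_k\cdot T\psi_{-k},\qquad T_{\alpha\beta}=g\left(\delta_{\alpha\beta}\mathcal Df+X_\alpha\partial_\beta f+X_\beta\partial_\alpha f\right).\tag{2.12}$$

With $p=\partial f$,

$$\operatorname{tr}T^2=g^2\,p\cdot Np,\qquad N=(n+6)XX^T+2X^2.\tag{2.13}$$

The matrix $\gamma$ is the time integral of the force correlation at frozen $X$. For Gaussian $\psi$, the part $F_2$ contributes

$$g^2X^2{\sum}'\left[\frac9{(k^2+\mu_L)^3}+\frac{n-1}{(k^2+\mu_T)^3}\right]\quad\text{and}\quad{\sum}'\frac{4g^2X^2}{(k^2+\mu_L)(k^2+\mu_T)(2k^2+\mu_L+\mu_T)}$$

to $\gamma_L$ and $\gamma_T$, respectively. The part $F_3$ contributes to both

$$2(n+2)g^2{\sum}'\left[k^2q^2p^2(k^2+q^2+p^2)\right]^{-1}=2(n+2)g^2S_{\min}.$$

The largest omitted terms are a quartic vertex between two $F_2$, a cubic vertex between $F_2$ and $F_3$, and a mass insertion between two $F_3$. Each is $O(\delta^5)$. Thus

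$$\begin{aligned}\gamma_L&=2(n+2)g^2S_{\min}+g^2X^2\left[(n+8)(I_3-3\tau I_4)-3(n+26)gX^2I_4\right],\\\gamma_T&=2(n+2)g^2S_{\min}+2g^2X^2\left[I_3-3\tau I_4-6gX^2I_4\right].\end{aligned}\tag{2.14}$$

The last two terms of (2.11) are already of relative order $\delta^4$. In them we may take $\psi$ free and massless, with $v\cdot\partial f=Q\sum'\psi_k\cdot T\psi_{-k}/2k^2$. Equation (2.6) then says that the slow eigenvalues are the stationary values of

$$\frac{\big\langle p\cdot(1-\gamma)p+\tfrac12I_4\operatorname{tr}(\partial_\rho T\,\partial_\rho T)\big\rangle}{\big\langle f^2+\tfrac12I_4\operatorname{tr}T^2\big\rangle}.\tag{2.15}$$

The denominator is $\langle\Psi^2\rangle$.

### E. Reduction to Markovian form

The variational problem (2.15) leads to a fourth-order differential equation. We now show that it is equivalent to a second-order one. Define the self-adjoint operator $\mathcal K=e^W\partial\cdot e^{-W}N\partial$ and substitute

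$$f=\left(1+\tfrac14g^2I_4\mathcal K\right)\hat f.\tag{2.16}$$

The denominator becomes $\langle\hat f^2\rangle$. In what follows $p$ and $T$ are formed with $\hat f$, and the correction terms may be averaged with the lowest-order weight.

Because $\partial(-\mathcal L_0\hat f)=-\mathcal L_0p+\mu p$, the numerator acquires the term

$$-\tfrac12g^2I_4\big\langle\partial_\rho(Np)\cdot\partial_\rho p+p\cdot N\mu p\big\rangle.$$

Direct differentiation gives

$$\begin{aligned}g^{-2}\operatorname{tr}(\partial_\rho T\,\partial_\rho T)&=\partial_\rho p\cdot N\partial_\rho p+(n+6)\mathcal D(p^2)+4\,\Delta\hat f\,\mathcal D\hat f+3(n+2)p^2,\\\partial_\rho(Np)\cdot\partial_\rho p&=\partial_\rho p\cdot N\partial_\rho p+\tfrac12(n+10)\mathcal D(p^2)+(n+6)\Delta\hat f\,\mathcal D\hat f.\end{aligned}$$

The terms quadratic in second derivatives cancel in the difference, which is

$$(n+2)\left[3p^2+\tfrac12\mathcal D(p^2)-\Delta\hat f\,\mathcal D\hat f\right].$$

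Integration by parts, with $\partial W=\mu_TX$, removes the remaining second derivatives:

$$\langle\mathcal D(p^2)\rangle=\langle(\mu_TX^2-n)p^2\rangle,\qquad\langle\Delta\hat f\,\mathcal D\hat f\rangle=\big\langle\mu_TX^2p_L^2-p^2-\tfrac12\mathcal D(p^2)\big\rangle.$$

Hence (2.15) equals $\langle p\cdot Dp\rangle/\langle\hat f^2\rangle$, with

$$\begin{aligned}D_L&=1-\gamma_L+\tfrac12g^2I_4\left[(n+2)(4-n)-(n+8)\mu_LX^2\right],\\D_T&=1-\gamma_T+\tfrac12g^2I_4\left[(n+2)(4-n)+n\mu_TX^2\right].\end{aligned}\tag{2.17}$$

This is the Rayleigh quotient of a diffusion with mobility $D$ in the potential $W$.

To use (2.8) we still need $\Psi(X_i,0)=f(X_i)+\chi(X_i,0)$. Appendix A shows that this is $f$, corrected by explicit differential operators and evaluated at

$$X_i^*=B^{-1/2}\left[1+(n+2)g^2S_{\rm mid}\right]X_i.\tag{2.18}$$

## III. Scaling form of the stochastic equation

### A. Renormalization

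Introduce the variables

$$x=G^{1/4}X,\quad x_0=G^{1/4}X_i^*,\quad{\sf t}=G^{1/2}\left[1-2(n+2)g^2S_{\min}\right]t,\quad y=G^{-1/2}B\tau.\tag{3.1}$$

In terms of them, the results of Sec. II and Appendix A contain only the parameters

$$r=y+r_c,\qquad r_c=(n+2)G^{1/2}(I_1+6GY),\qquad a_3=G^{3/2}I_3,\qquad a_4=G^2I_4.\tag{3.2}$$

The constants $I_1$, $I_3$, $I_4$ and $Y$ are finite at $\epsilon=0$ (Appendix B). All poles have therefore gone into $G$ and the four scale factors in (3.1). This is as required by renormalizability with the bulk counterterms [1,13].

Let $u$ be the minimally subtracted coupling at the scale $1/L$. Its relation to $g$ and its fixed-point value are [13]

$$g=\tfrac12(4\pi)^{d/2}u\left[1+\frac{(n+8)u}\epsilon+\dots\right],\qquad u^*=\bar\epsilon\left[1+\frac{3(3n+14)}{n+8}\bar\epsilon\right],\qquad\bar\epsilon\equiv\frac\epsilon{n+8}.$$

To two loops, (2.10) can be written as

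$$\begin{aligned}\ln G&=\ln g-\ln[1+(n+8)gI_2]+4(5n+22)g^2\left(S_1-\tfrac12I_2^2\right),\\\ln B&=-\tfrac{n+2}{n+8}\ln[1+(n+8)gI_2]+6(n+2)g^2\left(S_1-\tfrac12I_2^2\right).\end{aligned}$$

We apply $L\partial_L=\epsilon g\partial_g$ and insert the poles (B4). The results are finite. Up to multiples of $u[\epsilon-(n+8)u]$, which are $O(\epsilon^3)$ at the fixed point, they read

$$\begin{aligned}L\partial_L\ln G&=\epsilon-(n+8)u+2(5n+22)u^2,&L\partial_L\ln B&=-(n+2)(u-3u^2),\\L\partial_L(g^2S_{\min})&=\tfrac32u^2\ln\tfrac43,&L\partial_L(g^2S_{\rm mid})&=3u^2\ln\tfrac32.\end{aligned}\tag{3.3}$$

At $u^*$ the first two equal $2\eta$ and $1/\nu-2+\eta$, with the usual two-loop values of $\nu$ and of $\eta=\frac12(n+2)\bar\epsilon^2$.

Consequently $x$ is proportional to $L^{x_\phi}$ times the magnetization density, while $x_0\propto m_iL^{x_i}$, ${\sf t}\propto\lambda_0tL^{-z}$ and $y\propto\tau_0L^{1/\nu}$ in physical units. The dynamic exponents come out as

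$$z=2+\left(6\ln\tfrac43-1\right)\eta,\qquad\theta'=\frac{n+2}4\,\bar\epsilon\left[1+6\bar\epsilon\left(\frac{n+3}{n+8}+\ln\frac32\right)\right].\tag{3.4}$$

These are the known values [1,14]. Finite-size scaling is thus verified at two-loop order.

### B. Explicit form at the fixed point

In (3.2), $G$ is needed only to relative order $\epsilon$. There it equals $8\pi^2u^*(1-\epsilon C/2)$, with $C$ given in (B3). The constants of Appendix B then yield

$$a_3=\frac{5\sqrt2\,\zeta(3)}{16\pi}\,\bar\epsilon^{\,3/2},\qquad a_4=\frac{7\zeta(3)}{320}\,\bar\epsilon^{\,2},\tag{3.5}$$

$$r_c=-\frac{4\sqrt2\ln2}\pi(n+2)\,\bar\epsilon^{\,1/2}\left\{1+\epsilon\left[0.3908-\frac{2.175}{n+8}+\frac{3(3n+14)}{2(n+8)^2}\right]\right\}.\tag{3.6}$$

Let $\partial$, $\Delta$ and $\mathcal D$ now refer to $x$. We insert (2.9), (2.16), (2.17) and (A6) into (2.8) and sum over the slow modes. This gives the main result.

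*For fixed $n$, $y$, $x_0$ and ${\sf t}>0$, the mean of a smooth function $O$ of the scaled magnetization is*

$$\overline O({\sf t})=\left[(1+a_3\mathcal S_3+a_4\mathcal S_4)\left(1+\tfrac{a_4}4\mathcal K\right)e^{{\sf t}\hat{\mathcal L}}\left(1+\tfrac{a_4}4\mathcal K\right)O\right](x_0)+O(\epsilon^{5/2}).\tag{3.7}$$

*Here $\hat{\mathcal L}=e^W\partial\cdot e^{-W}\hat D\,\partial$ generates the Itô equation*

$$\dot x=-\hat D\,\partial W+\partial\cdot\hat D+\hat D^{1/2}\,\Xi,\qquad\overline{\Xi^\alpha({\sf t})\,\Xi^\beta({\sf t}')}=2\delta^{\alpha\beta}\delta({\sf t}-{\sf t}'),\tag{3.8}$$

*with the potential and mobilities*

$$\begin{aligned}W={}&\tfrac r2x^2+\tfrac14x^4+\tfrac{a_3}6\left[(r+3x^2)^3+(n-1)(r+x^2)^3\right]\\&-\tfrac{a_4}8\left[(r+3x^2)^4+(n-1)(r+x^2)^4\right],\end{aligned}\tag{3.9}$$

$$\begin{aligned}\hat D_L&=1-(n+8)a_3x^2+\tfrac{a_4}2\left[(n+2)(4-n)+5(n+8)rx^2+3(n+44)x^4\right],\\\hat D_T&=1-2a_3x^2+\tfrac{a_4}2\left[(n+2)(4-n)+(n+12)rx^2+(n+24)x^4\right].\end{aligned}\tag{3.10}$$

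*The operators in (3.7) are*

$$\mathcal K=(n+6)\mathcal D^2+2x^2\Delta+\left[n^2+6n+4-(n+8)x^2(r+x^2)\right]\mathcal D,\tag{3.11}$$

$$\begin{aligned}\mathcal S_3={}&\tfrac{n+2}2\Delta-\left[(n+2)r+\tfrac{n+14}2x^2\right]\mathcal D,\\\mathcal S_4={}&\tfrac{n-50}4\mathcal D^2-\left[(n+2)r+\tfrac{n+15}2x^2\right]\Delta\\&+\tfrac12\left[n^2-7n+8+3(n+2)r^2+3(n+16)rx^2+(n+62)x^4\right]\mathcal D.\end{aligned}\tag{3.12}$$

Equation (3.7) is to be expanded to first order in $a_3$ and $a_4$. The negative sign of the $x^8$ term in the truncated potential therefore causes no difficulty.

If we set $a_3=a_4=0$ and keep only the leading term of $r_c$, then (3.8) reduces to the long-time form of the equation of Ref. [6], apart from normalizations.

The new terms have a simple meaning. At order $\epsilon^{3/2}$ the inhomogeneous modes exert a friction proportional to $x^2$. It is stronger by the factor $(n+8)/2$ for changes in the length of $x$ than for rotations. They also displace the starting point and spread it, with variance $(n+2)a_3$ per component. At order $\epsilon^2$ the Markov variable no longer has the same distribution as the magnetization, and $\mathcal K$ converts one distribution into the other.

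## IV. Solution of the scaled equation

### A. Relaxation rates and long-time amplitude

For angular momentum $l$, the radial part $R$ of an eigenfunction of $\hat{\mathcal L}$ obeys

$$-x^{1-n}e^W\left(x^{n-1}e^{-W}\hat D_LR'\right)'+\frac{l(l+n-2)}{x^2}\hat D_TR=ER.\tag{4.1}$$

For $a_3=a_4=0$ the potential is $W_0=\frac r2x^2+\frac14x^4$. The regular solution is then the entire function $R_0=\sum_jh_jx^{l+2j}$, with $h_{-1}=0$ and

$$2(j+1)(2j+n+2l)\,h_{j+1}=\left[(l+2j)r-E_0\right]h_j+(l+2j-2)\,h_{j-1}.$$

The eigenvalues $E_0$ are fixed by square integrability with weight $x^{n-1}e^{-W_0}$. This is the quartic Fokker–Planck problem of Ref. [5].

No other eigenvalue problem has to be solved, because second-order terms in $a_3$ are $O(\epsilon^3)$. If $\hat f_0$ is the normalized unperturbed eigenfunction, then

$$E=E_0+\Big\langle\partial\hat f_0\cdot(\hat D-1)\partial\hat f_0-(W-W_0)\left[(\partial\hat f_0)^2-E_0\hat f_0^2\right]\Big\rangle_{W_0}+O(\epsilon^{5/2}).\tag{4.2}$$

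The final decay of the magnetization is governed by the lowest state with $l=1$, namely $\hat f=R(|x|)\,x^1/|x|$. Its radial function has no nodes. Writing $R=R_0(1+\omega)$, we obtain $\omega$ by two integrations of

$$\left(x^{n-1}e^{-W_0}R_0^2\,\omega'\right)'=-x^{n-1}e^{-W_0}R_0\,(\hat{\mathcal L}+E)R_0 ,$$

where $\hat{\mathcal L}$ is restricted to $l=1$. By (3.7), the amplitude in (1.1) is

$$\begin{aligned}\sigma_\infty(x_0,y)={}&\left[\left(1+a_3\mathcal S_3+a_4\mathcal S_4+\tfrac{a_4}4\mathcal K\right)\hat f\right](x_0)\\&\times\frac{\big\langle\hat f\,x^1\left\{1+\tfrac{a_4}4\left[(n+2)(n+5)-(n+8)x^2(r+x^2)\right]\right\}\big\rangle}{\langle\hat f^2\rangle}+O(\epsilon^{5/2}).\end{aligned}\tag{4.3}$$

### B. Short times

For ${\sf t}\lesssim\sqrt\epsilon$ the fast modes add a transient to (3.7). In unscaled variables, split $e^{t\mathcal L}O=f(t)+\chi(t)$ as in Sec. II B. Then

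$$\chi(t)=-\int_0^tds\,e^{-s\mathcal A}F\cdot\partial f(t-s).$$

The slow part results from extending the integral to infinity, and the transient is the remainder. Its feedback on $f$ is $O(\delta^4)$.

Through order $\delta^3$ we may put $f(t-s)=[1+(t-s)\mathcal L_0]O$ and use the Gaussian form of $\mathcal A$ from Appendix A. At $\psi=0$ this gives

$$\overline O_{\rm tr}(t)=-{\sum_k}'e^{-2k^2t}\left\{\frac{T_0+t(\mathcal L_0T_0-2T_1)}{2k^4}+\frac{\frac14[\mathcal L_0,T_0]-T_1}{k^6}\right\}O(X_i)+O(\delta^4),\tag{4.4}$$

with $T_j$ defined in (A1).

At $t=0$, (4.4) cancels the first two terms of (A2), so the initial condition is satisfied. For $O=X^1$ and $t\ll1$, the leading term contributes $(n+2)g/(32\pi^2t)=\theta'/t$ to $\partial_t\ln m$. This is the initial increase.

### C. The limit $n\to\infty$

The large-$n$ solution [2] can be written as $\overline{X^1}=X_i\,P(t)^{-1/2}$. The function $P$ has the Laplace transform

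$$\frac{1+2gX_i^2/s}{s-2\tau-4ng\sum_k(s+2k^2)^{-1}},$$

where the sum includes $k=0$. Its leading pole $s=2E$ gives, in scaled variables and to our order,

$$E=r+\frac nE+na_3E^2-na_4E^3,\qquad\sigma_\infty=x_0\left[\frac{1+n/E^2-2na_3E+3na_4E^2}{1+x_0^2/E}\right]^{1/2}.\tag{4.5}$$

In the same limit $r$, $x^2$ and $E$ are of order $\sqrt n$, and (4.1) with $l=1$ becomes

$$\hat D_L\,(n-xW')\,xR'/R=n\hat D_T-Ex^2.$$

Both sides must vanish at the same point $x^2=b$, where $\hat D_T=1$. This gives $b=n/E$ and the first equation of (4.5). With $\varrho=E+x^2$ and $c=E^2-Eb+b^2$, integration yields

$$R\propto x\varrho^{-1/2}\left[1+\frac{na_3Er}{2\varrho}-na_4E\left(\frac\varrho4+\frac c{2\varrho}\right)\right].$$

On the unperturbed eigenfunction, $\mathcal D\to E/\varrho$ and $\Delta\to-n/\varrho$. Therefore

$$\mathcal S_3\to-\frac{nE}2\left(1+\frac r\varrho\right),\qquad\mathcal S_4\to\frac{nE}2\left(\varrho+E-2b+\frac c\varrho\right),\qquad\mathcal K\to-nE(\varrho-E-b).$$

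The corrections proportional to $\varrho$ and $1/\varrho$ cancel in (4.3), leaving the exact shape $x_0(E+x_0^2)^{-1/2}$.

The normalization can be read off at $x_0^2=b$, where the equilibrium weight is concentrated. There (4.3) gives

$$\frac{\sigma_\infty}{x_0}=1+\frac{n\left(\frac32a_4E^3-a_3E^2\right)}{E+b},$$

again in agreement with (4.5).

### D. Temperatures above the finite-size critical region

A test at finite $n$ is available for $g^{1/2}\ll\tau\ll1$, where all modes can be treated perturbatively. Put $\omega_k=k^2+\tau$, $J_j=\sum_k\omega_k^{-j}$ and $\Omega'=\omega_k+\omega_q+\omega_p-\tau$, with zero momenta included. The time integrals of Appendix A 2 then give, for small $m_i$,

$$\begin{aligned}\ln\frac{M_\infty}{m_i}={}&\frac{n+2}2gJ_2-(n+2)^2g^2\left(J_1J_3+\tfrac14J_2^2\right)\\&-6(n+2)g^2\sum_{k+q+p=0}\frac1{\omega_k\omega_q\Omega'}\left[\frac1{\omega_k}-\frac1{2(\omega_k+\omega_q)}+\frac1{\Omega'}\right].\end{aligned}$$

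Expand in $\tau$ the terms with exactly one vanishing momentum. The coefficient of $g^2I_4\tau^0$ is

$$\tfrac52(n+2)^2-\tfrac{27}4(n+2)=\tfrac14(n+2)(10n-7).\tag{4.6}$$

This must equal the coefficient of $a_4r^0$ in $\ln(\sigma_\infty/x_0)$ for $x_0\to0$ and large $r$. A cubic term $-\kappa x^2x^1$ in $\hat{\mathcal L}x^1$ gives $\hat f=x^1(1-\kappa x^2/2r)$ and contributes $(n+2)\kappa/2r^2$ to that logarithm. Using this in (4.3), we find the following contributions.

| Origin | Contribution divided by $n+2$ |
|---|---|
| $W$ | $(n+2)-\frac32(n+8)$ |
| $\hat D$ | $\frac54(n+8)$ |
| the two factors containing $\mathcal K$ | $\frac14(n+2)$ |
| $\mathcal S_4$ | $(n+2)+\frac14(2n-17)$ |

Their sum is $(10n-7)/4$, as (4.6) requires.

## V. Concluding remarks

We have extended the finite-size dynamics of model A by two orders in $\sqrt\epsilon$. The memory term omitted in Ref. [6] turns out to be equivalent, through order $\epsilon^2$, to a local mobility tensor and a change of the initial condition and the observable. The slow relaxation rates and their amplitudes follow by quadratures from the quartic Fokker–Planck problem. At $T_c$, ratios of rates and the shape of $\sigma_\infty$ contain no adjustable parameter.

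The same equations apply in $d=4$ if $G$ in (3.2) is taken to be the running coupling, $G\simeq8\pi^2/[(n+8)\ln L]$. They then give the corrections to these ratios through order $G^2$.

The result has several limitations:

- The expansion is not uniform in $x_0$ and $y$. It does not cover $x_0\gtrsim\epsilon^{-1/4}$ or $|y|\gtrsim\epsilon^{-1/2}$.
- The short-time transient has been computed only through order $\epsilon^{3/2}$.
- We have not evaluated the finite parts of $S_1$, $S_{\min}$ and $S_{\rm mid}$. They drop out of the scaling functions, but would be needed to relate the metric factors in (3.1) to bulk amplitudes at order $\epsilon^2$.
- We have not solved (4.1) numerically or compared with simulations.

In $d=3$ the new terms are not small. For $n=1$ and $\epsilon=1$, the correction in (3.6) moves $r_c$ from $-1.25$ to $-1.83$. A quantitative comparison with the kinetic Ising model will therefore probably require a resummation.

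## Appendix A: Loop corrections to the initial condition

We evaluate (2.5) at $\psi=0$ through order $\delta^4$. The source $F_2\cdot\partial f$ is of order $\delta^2$, and $F_3\cdot\partial f$ is of order $\delta^{5/2}$. Terms odd in $\psi$ vanish at $\psi=0$. By (2.3), three kinds of contributions remain:

1. Gaussian terms with up to two insertions of $\mu$ or $\mathcal L_0+E$.
2. One quartic vertex with $F_2$, or one cubic vertex with $F_3$.
3. One insertion of the operator $QF_2\cdot\partial$ contained in $\mathcal A_X$.

### 1. Gaussian terms

Since $(\mathcal L_0+E)f=O(\delta^4)$, the operator $\mathcal L_0+E$ acts on an expression $\mathcal Of$ as ${\rm ad}\,\mathcal O=[\mathcal L_0,\mathcal O]$. The ansatz $\chi=Q\sum'\psi_k\cdot U_k\psi_{-k}$ gives

$$(2k^2-{\rm ad})U_k+\mu U_k+U_k\mu=-T,\qquad\chi(X,0)=-{\sum}'\operatorname{tr}\left[(k^2+\mu)^{-1}U_k\right].$$

Regard $T$ as an operator on $f$, and define

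$$T_j=\operatorname{tr}(\mu^jT)=g\left[3\mu_L^j+(n-1)\mu_T^j\right]\mathcal D.\tag{A1}$$

Expansion in $1/k^2$ shows that $\chi(X,0)$ is the following operator applied to $f$:

$$\tfrac12I_2T_0+I_3\left(\tfrac14{\rm ad}\,T_0-T_1\right)+I_4\left[\tfrac32T_2-\tfrac12\operatorname{tr}(\mu\,{\rm ad}\,T)-\tfrac14{\rm ad}\,T_1+\tfrac18{\rm ad}^2T_0\right].\tag{A2}$$

### 2. Interactions of the inhomogeneous modes

These contribute to $-v(X,0)\cdot\partial f$. The quantity $v(X,0)$ is the time integral of the mean of $F$ when $\psi$ starts from zero at frozen $X$.

Let $C_k(s)=(1-e^{-2k^2s})/k^2$ and $\Omega=k^2+q^2+p^2$. The term of order $g^2X$ in the mean of $\partial\mathcal H$ at time $t$ is

$$-g^2X\int_0^tds\left[2(n+2)^2{\sum_{k,q}}'e^{-2k^2(t-s)}+6(n+2){\sum_{k+q+p=0}}'e^{-\Omega(t-s)}\right]C_k(s)C_q(s).$$

We subtract the limit $t\to\infty$ and integrate over $t$. A term with decay rate $a$ becomes

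$$-\frac1{k^2q^2a}\left[\frac1{2k^2}+\frac1{2q^2}-\frac1{2(k^2+q^2)}+\frac1a\right].$$

For $a=2k^2$, symmetrization in $k$ and $q$ gives the sum $-(I_1I_3+I_2^2/4)$.

For $a=\Omega$, the factor $1/(k^2q^2\Omega)$ is the integral in (2.4) over the region where $t_3$ is smallest. The bracket supplies the weight

$$\tfrac12(t_1-t_3)+\tfrac12(t_2-t_3)-\tfrac12\left[\min(t_1,t_2)-t_3\right]+t_3=\tfrac12(t_{\max}+t_{\min}).$$

This sum is therefore $-(S_{\max}+S_{\min})/6$. The contribution to $\chi(X,0)$ is

$$-g^2\left[(n+2)^2\left(I_1I_3+\tfrac14I_2^2\right)+(n+2)(S_{\max}+S_{\min})\right]\mathcal Df.\tag{A3}$$

Its $I_1I_3$ part replaces the bare $\tau$ by $\tilde\tau$ in the term $-I_3T_1$ of (A2).

### 3. The second force insertion

This contribution is $\mathcal A_\psi^{-1}Q\,F_2\cdot\partial(v\cdot\partial f)$ at $\psi=0$. It too is the time integral of a mean value, with the limit $t\to\infty$ subtracted. By Wick's theorem, the mean value at time $t$ is

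$$(n+2)^2g^2\mathcal D^2f\,{\sum_{k,q}}'\frac{e^{-2(k^2+q^2)t}}{2k^2q^4}+\operatorname{tr}(\partial_\rho\mu\,\partial_\rho T)f\,{\sum_k}'\frac{(1-e^{-2k^2t})^2}{2k^6}.$$

Integration gives

$$\tfrac18(n+2)^2g^2I_2^2\,\mathcal D^2f-\tfrac38I_4\operatorname{tr}(\partial_\rho\mu\,\partial_\rho T)f.\tag{A4}$$

### 4. Sum of the contributions

The terms of (A2)–(A4) that contain neither $I_3$ nor $I_4$ combine with $f$ into $e^{\Lambda\mathcal D}f(X)=f(e^\Lambda X)$, where

$$\Lambda=\tfrac{n+2}2gI_2-\tfrac{(n+2)^2}4g^2I_2^2-(n+2)g^2(S_{\max}+S_{\min})=-\tfrac12\ln B+(n+2)g^2S_{\rm mid}.$$

This is (2.18).

For the remaining terms we pass to scaled variables, which amounts to setting $g=1$ and $\tau=r$. We need the identities

$$\begin{aligned}{\rm ad}\,\mathcal D&=2\Delta+2x^2\mathcal D,\\{\rm ad}(x^2\mathcal D)&=4\mathcal D^2+2n\mathcal D+2x^2\Delta-2rx^2\mathcal D,\\{\rm ad}\,\Delta&=r\,{\rm ad}\,\mathcal D+{\rm ad}(x^2\mathcal D),\\\operatorname{tr}(\partial_\rho\mu\,\partial_\rho T)&=2\left[(n+6)\mathcal D^2+2n\mathcal D+2x^2\Delta\right],\\\operatorname{tr}(\mu\,{\rm ad}\,T)&={\rm ad}\,T_1-2(n+2)T_0+2(n+8)x^2(r+x^2)\mathcal D-2\operatorname{tr}(\partial_\rho\mu\,\partial_\rho T).\end{aligned}\tag{A5}$$

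The last one follows from the product rule and $\mathcal L_0\mu=2(n+2)-2\mu_T(\mu-r)$.

Substitution turns the coefficients of $I_3$ and $I_4$ into the operators (3.12). Hence

$$\Psi(X_i,0)=\left[(1+a_3\mathcal S_3+a_4\mathcal S_4)f\right](x_0)+O(\delta^5).\tag{A6}$$

## Appendix B: Evaluation of the lattice sums

### 1. One-loop sums

In $d=4$, Jacobi's four-square theorem gives $I_s=8(2\pi)^{-2s}(1-4^{1-s})\zeta(s)\zeta(s-1)$. Hence

$$I_1=-\frac{2\ln2}{\pi^2},\qquad I_3=\frac{5\zeta(3)}{256\pi^4},\qquad I_4=\frac{7\zeta(3)}{20480\pi^4}.\tag{B1}$$

We also need $I_1$ to order $\epsilon$. With $\vartheta(s)=\sum_me^{-\pi m^2s}$, Poisson summation gives

$$4\pi I_1=\int_1^\infty ds\,(\vartheta^d-1)\left(1+s^{d/2-2}\right)-\frac d{d-2}=-1.76508-0.5784\,\epsilon+O(\epsilon^2).\tag{B2}$$

The coefficient of $-\epsilon$ is

$$\tfrac12+2\int_1^\infty\vartheta^4\ln\vartheta\,ds+\tfrac12\int_1^\infty(\vartheta^4-1)\ln s\,ds=0.5+0.0640+0.0144,$$

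where four terms of the expansion in $e^{-\pi s}$ suffice.

For any $d$, $\Gamma(s)I_s$ is the Mellin transform of $\sum'e^{-tk^2}$, which behaves as $(4\pi t)^{-d/2}$ at small $t$. So $I_2-2(4\pi)^{-d/2}/\epsilon$ has the same limit as the four-dimensional $\Gamma(s)I_s-1/[16\pi^2(s-2)]$ at $s=2$. This yields

$$I_2=\frac1{16\pi^2}\left(\frac2\epsilon+C\right)+O(\epsilon),\qquad C=1-\ln\pi+\tfrac23\ln2+\frac{\zeta'(2)}{\zeta(2)}=-0.25259.\tag{B3}$$

### 2. Poles of the two-loop sums

Let $Z$ be the matrix of the quadratic form $t_1k^2+t_2q^2+t_3(k+q)^2$, so that $\det Z=t_1t_2+t_2t_3+t_3t_1$. When all $t_i$ are small, the momentum sum in (2.4) approaches $(4\pi)^{-d}(\det Z)^{-d/2}$.

In each of the six orderings put $(t_{\min},t_{\rm mid},t_{\max})=s(ab,a,1)$. The weights $t_{\min}$ and $t_{\rm mid}$ produce no singularity at $a=0$. Their poles come from small $s$ and equal

$$\frac6{(4\pi)^4\epsilon}\int_0^1\!\!\int_0^1\frac{b^j\,da\,db}{(1+b+ab)^2},$$

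with $j=1$ and $j=0$, respectively.

In $S_1-\frac12I_2^2$ the subdivergence cancels. The remaining pole follows from the large-$k$ form $K_d(1/\epsilon+1/2)k^{-\epsilon}$ of the one-loop bubble, where $K_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$. Altogether,

$$S_{\min}\simeq\frac{3\ln(4/3)}{(4\pi)^4\epsilon},\qquad S_{\rm mid}\simeq\frac{6\ln(3/2)}{(4\pi)^4\epsilon},\qquad S_1-\tfrac12I_2^2\simeq\frac1{(4\pi)^4\epsilon}.\tag{B4}$$

### 3. The constant $Y$

Consider $S(d,\kappa)=S[(\det Z)^\kappa]$. Near $(d,\kappa)=(4,0)$, its only singularity comes from the three regions where two of the $t_i$ are small. For $t_1,t_2\to0$ the momentum sum behaves as $[4\pi(t_1+t_2)]^{-d/2}\sum'e^{-t_3p^2}$. It follows that

$$S(d,\kappa)-\frac{3\,\Gamma(1+\kappa)\,I_{1+\kappa}}{(4\pi)^{d/2}(\kappa+\epsilon/2)}\tag{B5}$$

is regular at $(4,0)$. Setting $\kappa=0$ and using (B3) shows that $Y$ is finite. To evaluate it we set $d=4$ instead.

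We use the unfolding that Green, Kwon and Vanhove [15] applied to two-loop supergravity on a torus. The pairs $(k,q)$ fall into two classes.

*Collinear pairs.* At $\kappa=0$ these contribute $I_3$. This follows from Tornheim's identity $\sum'(abc)^{-2}=2\zeta(6)$, where the sum runs over nonzero integers with $a+b+c=0$.

*Independent pairs.* Each such pair, divided by $2\pi$, is a basis of a rank-two sublattice of $\mathbb Z^4$. The images of the octant $t_i>0$ under $GL(2,\mathbb Z)$ cover the cone of positive matrices $Z$ twelve times. Summing over the bases of a sublattice therefore gives twelve times

$$\int_{Z>0}dZ\,(\det Z)^\kappa e^{-\operatorname{tr}ZM}=\sqrt\pi\,\Gamma(\kappa+\tfrac32)\,\Gamma(\kappa+1)\,(\det M)^{-\kappa-3/2},$$

where $M$ is the Gram matrix of $k$ and $q$. Let $\mathcal N(\ell)$ be the number of sublattices with Gram determinant $\ell$. With $w=2+2\kappa$, the independent pairs contribute

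$$\frac6\pi(4\pi)^{-w}\xi(w),\qquad\xi(w)=(2\pi)^{-w}\Gamma(w)\sum_\ell\mathcal N(\ell)\,\ell^{-(w+1)/2}.$$

In Plücker coordinates, $\mathcal N(\ell)=\frac12\sum_{j^2|\ell}j\,\mathcal N_0(\ell/j^2)$. Here $\mathcal N_0(\ell)$ counts ordered orthogonal pairs of vectors in $\mathbb Z^3$ whose squared lengths add up to $\ell$. This gives $\mathcal N=6,24,32,30,96,96$ for $\ell=1,\dots,6$.

The function $\xi$ is Koecher's completed zeta function [16]. It satisfies $\xi(w)=\xi(2-w)$ and is holomorphic apart from simple poles at $w=3,2,0,-1$.

Equation (B5) fixes the residue at $w=2$ as $\pi I_1$. The region $\det Z<V^2$ of the octant has volume $2\pi V^3/3$, so small $t_i$ give $S(4,\kappa)$ the pole $2\pi/[(4\pi)^4(w-3)]$. The residue of $\xi$ at $w=3$ is therefore $\pi/12$. Splitting the Mellin integral for $\xi$ at 1 now gives

$$\begin{aligned}\xi(w)={}&\sum_\ell\frac{\mathcal N(\ell)}{\sqrt\ell}\int_1^\infty dt\,\left(t^{w-1}+t^{1-w}\right)e^{-2\pi t\sqrt\ell}\\&+\frac\pi{12}\left(\frac1{w-3}-\frac1{w+1}\right)+\pi I_1\left(\frac1{w-2}-\frac1w\right).\end{aligned}$$

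At $w=2$ the first six terms of the series are $3629.6$, $533.5$, $64.2$, $8.4$, $4.9$ and $1.1$, in units of $10^{-6}$. The constant term of $\xi$ at $w=2$ is thus

$$\xi_0=0.004242-\frac\pi9+\frac{\ln2}\pi=-0.12419.$$

The residues and the counts can be checked against each other. The functional equation implies

$$\sum_\ell\mathcal N(\ell)\left(2\pi-\ell^{-1/2}\right)e^{-2\pi\sqrt\ell}=\frac\pi6+\pi I_1=0.08233,$$

and the first six terms on the left give $0.08230$.

Finally, Jacobi's formula gives $\Gamma(1+\kappa)I_{1+\kappa}=I_1(1-\kappa\ln4\pi)+O(\kappa^2)$. Equating the two limits of (B5) and using (B3), we obtain

$$Y=\frac{CI_1}{16\pi^2}-\frac{I_3}3-\frac{\xi_0}{8\pi^3}=6.450\times10^{-4}.\tag{B6}$$

The numbers in (3.6) are $0.5784/1.76508-C/4=0.3908$ and $48\pi^2Y/I_1=-2.175$.
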